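\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ot}{\otimes}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Counting invariant subalgebras]{Counting invariant subalgebras of central simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act on a central simple algebra $A$ of degree $n$ over a field $F$, and suppose that the associated projective representation is absolutely irreducible. Sage classified the invariant subalgebras of $A$ for $F$ algebraically closed, and deduced that they are finite in number when $G$ is finite. We determine how many there can be, with no hypothesis on $G$ or $F$. The number is at most $n^{\Omega(n)+c}$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity and $c$ is an absolute constant. For all sufficiently large $n$ it is less than $c_0n^{\log_2n}$, where $c_0=7.3719\ldots$ is best possible. For large $n=2^k$, the exact maximum is the number of subspaces of $\mathbf F_2^{2k}$, and only the Pauli group attains it. Previous bounds in terms of $n$ were exponential in $n^2$.
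\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ over a field $F$, and let a group $G$ act on it by $F$-algebra automorphisms. Over an algebraic closure of $F$, the algebra becomes $\End(V)$ for an $n$-dimensional projective representation $V$ of $G$. We call $A$ \emph{absolutely $G$-simple} if $V$ is irreducible. The invariant unital subalgebras of $\End(V)$ then record the ways of taking $V$ apart: the commutative ones are its systems of imprimitivity, and the simple ones are its tensor factors.

The main theorem of Sage \cite{S} says that over an algebraically closed field every invariant subalgebra combines these two constructions. One writes $V$ as an induced representation and factors the inducing module as a tensor product. Sage concludes that the number $\nu(A)$ of invariant subalgebras is finite if $G$ is finite. His parameters involve the subgroups of $G$ and the representations of their covering groups, so the resulting bound depends on $G$. It is natural to ask for the size of the classification in terms of $n$ alone.

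Some information comes from subfactors and Hopf algebras, where related finiteness theorems are due to Watatani \cite{W}, Etingof and Walton \cite{EW}, and Skryabin \cite{Sk}. Bakshi, Das, Liu, and Ren \cite{BDLR} showed that an irreducible subfactor of index $N$ has at most $9^N$ intermediate subfactors. Azzouz, Ghosh, and Palcoux \cite{AGP} recently improved this to $2^{N-1}$ by a theorem on Frobenius algebras in monoidal categories. In characteristic zero their theorem gives
\[
\nu(A)\le 2^{\dim\End_G(A)-1}\le 2^{n^2-1},
\]
which is the best earlier bound known to us. Sharp results are available when $A$ is replaced by the commutative algebra $F^{G/H}$, whose invariant subalgebras correspond to the subgroups between $H$ and $G$. They are due to Fusari and Spiga \cite{FS} for $H=1$ and to Palcoux and Spiga \cite{PS} in general.

In this paper we obtain sharp bounds for central simple algebras. Write $\log$ for $\log_2$, let $\Omega(n)$ be the number of prime factors of $n$ counted with multiplicity, and put
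\[
\gamma=\prod_{i\ge1}(1-2^{-i})^{-1},\qquad c_0=\gamma\sum_{i\in\mathbf Z}2^{-i^2}=7.3719\ldots.
\]
Our main result, Theorem \ref{T:main}, holds for every group, every field, and every absolutely $G$-simple $A$. It states that
\[
\nu(A)\le n^{\Omega(n)+c}\quad\text{for all }n,\qquad
\nu(A)<c_0\,n^{\log n}\quad\text{for all }n\ge n_0,
\]
where $c$ and $n_0$ are absolute constants. The first bound is sharp up to the value of $c$ for every prime power $n$. In the second, the constant $c_0$, which is also the constant of \cite{FS,PS}, cannot be lowered. For $n=2^k\ge n_0$ we find the exact maximum of $\nu(A)$ and all actions which attain it. We do not compute $n_0$, and we do not know whether one may take $n_0=1$.

We begin with some inequalities for fixed subalgebras and an exact bound for $2$-groups. We then count minimal invariant subalgebras and extensions of projective representations. Here we use consequences of the classification of finite simple groups, and we borrow from the enumeration of maximal subgroups \cite{L,LPS,LMS} the strategy of treating one chief factor, and then one kernel, at a time. Next we build an arbitrary invariant subalgebra by iterating Sage's construction and count the choices involved. This shows that finite groups other than $2$-groups fall short of the maximum by a power of $n$. The final section passes to arbitrary groups and fields.

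\section{Preliminaries and Actions of 2-Groups}

Until the last section, $F$ is algebraically closed, $G$ is finite, $V$ is an irreducible projective representation of $G$ of dimension $n$, and $A=\End(V)$. Subalgebras contain $1$. We write $B'$ for the centralizer of $B$ in $A$, and $[S:B]$ for $\dim S/\dim B$. The letter $c$ denotes an absolute constant, which may increase from one occurrence to the next.

We use Sage's classification in the following form.

\begin{thm}[{\cite[Section 3]{S}}]\label{T:sage}
An invariant subalgebra $B$ of $A$ is semisimple, and $G$ permutes its central primitive idempotents transitively. Let $e$ be one of them, with stabilizer $K$. Then $eV$ is an irreducible projective representation of $K$, and $eV=U\ot Y$ for irreducible projective representations $U$ and $Y$ of $K$ such that
\[
eB=\End(U)\ot1,\qquad eB'=1\ot\End(Y).
\]
\end{thm}

In particular, $B\mapsto B'$ is an involution on the set of invariant subalgebras, and $\dim B\dim B'=n^2$. Also $B^G=F$ by Schur's lemma. The only invariant left ideals of $B$ are $0$ and $B$. Indeed, such an ideal is $Bf$ for an idempotent $f$, and the common kernel $(1-f)V$ of its elements is $G$-stable.

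\begin{lem}\label{T:cent}
Let $H$ be any irreducible subgroup of $PGL(Y)$, where $\dim Y=b$. Its centralizer in $PGL(Y)$ embeds in $\Hom(H,F^*)$ and has order at most $b^2$. If $H$ is abelian, then $|H|=b^2$, and the $H$-invariant subalgebras of $\End(Y)$ are the spans of the subgroups of $H$.
\end{lem}

\begin{proof}
A matrix representing an element of the centralizer is an eigenvector for $H$ in $\End(Y)$. By Schur's lemma, distinct elements give distinct characters, so their matrices are linearly independent. If $H$ is abelian, the matrices representing $H$ are among these, and they span $\End(Y)$ by Burnside's theorem. Every invariant subspace is then spanned by some of them.
\end{proof}

The next two lemmas adapt standard arguments from Galois theory, namely the density argument and Dedekind's independence of characters.

\begin{lem}\label{T:fix}
Let $B\subseteq S$ be invariant subalgebras and $M$ a normal subgroup of $G$.
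\begin{enumerate}
\item $[S^M:B^M]\le[S:B]$, with equality if and only if $S=BS^M$.
\item $[B:B^M]$ is at most the order of the image $\bar M$ of $M$ in $\Aut(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
View $B$ and $S$ as left modules over the skew group algebra $B\rtimes M$. The socle of $B$ is a nonzero $G$-invariant left ideal, so $B$ is a semisimple module. Its endomorphisms are the right multiplications by elements of $B^M$, and its homomorphisms to $S$ are the right multiplications by elements of $S^M$. By semisimplicity, the evaluation map $B\ot_{B^M}S^M\to S$ is injective. By the density theorem, $B\rtimes\bar M$ maps onto $\End_{B^M}(B)$.

Now $B^M\cong M_a(F)^z$ for some $a$ and $z$, and $G$ permutes the factors transitively. Hence each simple $B^M$-module occurs $\dim B/za$ times in $B$ and $\dim S^M/za$ times in $S^M$. Therefore
\[
\dim(B\ot_{B^M}S^M)=\frac{\dim B\,\dim S^M}{\dim B^M},\qquad
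\dim\End_{B^M}(B)=\frac{(\dim B)^2}{\dim B^M},
\]
and both statements follow.
\end{proof}

\begin{lem}\label{T:ded}
A finite-dimensional $G$-algebra $C$ has at most $\dim C$ unital $G$-algebra homomorphisms to $A$.
\end{lem}

\begin{proof}
On $\Hom_F(C,A)$ consider the action of $G$, left multiplication by $A$, and the operators $f\mapsto f(x\,\cdot\,)$ for $x\in C$. If $f$ is a $G$-algebra homomorphism, then $Af$ is a submodule for these operators. It is simple, being isomorphic to $A$ over $A\rtimes G$. An isomorphism $Af_1\to Af_2$ sends $f_1$ to a nonzero $G$-fixed vector, that is, to $\lambda f_2$ with $\lambda\in F^*$. It then sends $f_1(x)f_1$ both to $\lambda f_1(x)f_2$ and to $\lambda f_2(x)f_2$, so $f_1=f_2$. Thus the sum of the $Af$ is direct, and we compare dimensions.
\end{proof}

We also need a variant of the generating-tuple count of Palcoux and Spiga \cite{PS}.

\begin{lem}\label{T:over}
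Let $K\le G$. There are at most $\gamma z^v$ subgroups $J\ge K$ with $[G:J]=z$ such that every chain of subgroups from $K$ to $J$ has at most $v$ steps.
\end{lem}

\begin{proof}
We prove the bound $z^v\prod_{i=1}^v(1-2^{-i})^{-1}$ by induction on $v$, the case $v=0$ being clear. Put $m=[G:K]/z$. If $m<2^v$, every chain has at most $v-1$ steps. Otherwise count the pairs $(J,gK)$ with $g\in J\setminus K$. Each $J$ occurs in $m-1$ pairs. For each of the $mz-1$ nontrivial cosets $gK$, the inductive bound applies to $\langle K,g\rangle$ and $v-1$. Finally, $(mz-1)/(m-1)\le z/(1-2^{-v})$.
\end{proof}

Let $\gb rj$ be the number of $j$-dimensional subspaces of $\mathbf F_2^r$. The product formula for it shows that $\gb rj<\gamma2^{j(r-j)}$, and that the ratio of the two sides tends to $1$ as $j$ and $r-j$ tend to infinity. Hence $\mathcal G_r=\sum_j\gb rj$ satisfies
\begin{equation}\label{E:galois}
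\mathcal G_{2k}<c_02^{k^2},\qquad \lim_{k\to\infty}2^{-k^2}\mathcal G_{2k}=c_0.
\end{equation}
The following is an analogue of the classical bound for the number of subgroups of a $2$-group.

\begin{prop}\label{T:two}
Suppose that $G$ acts on the invariant subalgebra $S$ through a $2$-group. Then $\dim S=2^r$ for some $r$, and $S$ has at most $\gamma2^{j(r-j)}$ invariant subalgebras of dimension $2^j$. If $\operatorname{char}F\ne2$, it has at most $\gb rj$. If $\operatorname{char}F=2$, then $S$ is commutative.
\end{prop}

\begin{proof}
In characteristic $2$, irreducible projective representations of $2$-groups have degree one. Thus $S\cong F^{G/K}$ with $[G:K]$ a power of $2$, and Lemma \ref{T:over} applies.

Otherwise we use induction on $\dim S$. If $S\ne F$, a central involution in the image of $G$ splits $S$ into eigenspaces $S_+\oplus S_-$ with $S_-\neq0$. Let $B=B_+\oplus B_-$ be an invariant subalgebra of $S$ with $B_-\ne0$, and write $B_+\cong M_a(F)^z$. If $X$ is a nonzero $G$-stable $B_+$-subbimodule of $B_-$, then $eX\ne0$ for every central primitive idempotent $e$ of $B_+$, so $\dim X\ge za^2$. But $\dim B_-\le\dim B_+$ by Lemma \ref{T:fix}(2). Hence $\dim B_-=\dim B_+$, and $B_-$ is simple as a $G$-equivariant bimodule. In particular $\dim S=2\dim S_+$ is a power $2^r$.

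Let $\tilde B$ be another such subalgebra with $\tilde B_+=B_+$, and let $\theta:B_-\to\tilde B_-$ be an equivariant bimodule isomorphism. The invariant ideal $B_-B_-$ of $B_+$ is nonzero, since $B$ has no nonzero nilpotent ideal. So $1=\sum x_iy_i$ with $x_i,y_i\in B_-$. The element $w=\sum\theta(x_i)y_i$ satisfies $wx=\theta(x)$ for all $x\in B_-$, and it is the only element of $A$ which does so. It is therefore $G$-fixed, hence a scalar, and $\tilde B=B$.

It follows that for fixed $B_+$ of dimension $2^{j-1}$ the possible spaces $B_-$ form a direct sum in $S_-$, so there are at most $2^{r-j}$ of them. By induction, the number of invariant subalgebras of dimension $2^j$ is at most $\gb{r-1}j+2^{r-j}\gb{r-1}{j-1}=\gb rj$.
\end{proof}

\begin{cor}\label{T:pauli}
If $G$ is a $2$-group, then $n=2^k$ and $\nu(A)\le\mathcal G_{2k}$. Equality holds if and only if the image of $G$ in $\Aut(A)$ is elementary abelian.
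\end{cor}

\begin{proof}
We may assume $n>1$, so that $\operatorname{char}F\ne2$, and the inequality follows. If equality holds, there are $n^2-1$ invariant subalgebras of dimension $2$. Each has the form $F+Fx$, where $x^2=1$ and $G$ acts on $Fx$ by a character of order $2$. These characters are distinct because $A^G=F$. So the elements $x$ together with $1$ form a basis of $A$, and every square in $G$ acts trivially. The converse follows from Lemma \ref{T:cent}.
\end{proof}

Equality occurs in every characteristic other than $2$, for the \emph{Pauli group} of $k$-fold tensor products of Pauli matrices.

\section{Minimal Invariant Subalgebras and Extensions}

We recall four facts about finite groups. The first two depend on the classification of finite simple groups. Here $T$ is a nonabelian finite simple group and $\tilde T$ is its universal cover.

\begin{enumerate}
\item[(A)] A finite group has at most $s^c$ core-free maximal subgroups of index $s$. This is due to Pyber (see \cite{L}), and was sharpened in \cite{LPS}. Applied to the complements in $X\rtimes H$, it gives $|Z^1(H,X)|\le s^c$ for every faithful irreducible $H$-module $X$ of order $s$.

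\item[(B)] Unless $T$ is of Lie type in the characteristic of $F$, the group $\tilde T$ has at most $x^c$ irreducible $F$-representations of degree at most $x$. A simple algebraic group in positive characteristic has at most $x^c$ restricted irreducible representations of degree at most $x$. See \cite[Theorem 1.1]{GLT} and \cite{H}. Any finite set of groups $T$ can be accommodated by increasing $c$.

\item[(C)] Let $T$ be of Lie type over the field with $p^f$ elements, where $p=\operatorname{char}F$. Apart from finitely many $T$, the number $p^f-1$ divides $|\tilde T|$, and every irreducible $F\tilde T$-module has the form $\bigotimes_{i=0}^{f-1}X_i^{(i)}$. Here the $X_i$ are restricted irreducible modules of the corresponding algebraic group, and $(i)$ denotes the $i$th Frobenius twist \cite{St}.

\item[(D)] Let $M$ be a minimal normal subgroup of a primitive permutation group of degree $s$. Either its centralizer is trivial, or both $M$ and its centralizer are regular minimal normal subgroups. If $M\cong T^k$, then $2^k\le s$. These statements follow from the O'Nan--Scott theorem \cite[Chapter 4]{DM}.
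\end{enumerate}

We also note that a positive integer $m$ has at most $m^2$ ordered factorizations into factors greater than $1$. This follows by induction from $\sum_{x\ge2}x^{-2}<1$.

Fix a chief series $G=G_0>G_1>\dots>1$. An invariant subalgebra $C\ne F$ is \emph{minimal} if $F$ is its only proper invariant subalgebra. There is then a unique $i$ with $C^{G_{i-1}}=F$ and $C^{G_i}=C$.

\begin{defn}
The integer $i$ is the \emph{level} of $C$, and $\dim A^{G_{i-1}}$ is its \emph{height}.
\end{defn}

\begin{prop}\label{T:min}
Every invariant subalgebra $B\ne F$ contains a minimal one of height at most $[A:B]$. For $t\ge1$, the number of minimal invariant subalgebras of dimension $s$ and height at most $t$ is at most
\[
s^c\bigl(t+n^{\Omega(s)/2}\log 2t\bigr).
\]
\end{prop}

\begin{proof}
Take $i$ least with $B^{G_i}\ne F$. A minimal invariant subalgebra of $B^{G_i}$ has height $[A^{G_{i-1}}:B^{G_{i-1}}]$, which is at most $[A:B]$ by Lemma \ref{T:fix}(1).

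The same lemma shows that $\dim A^{G_i}\ge2\dim A^{G_{i-1}}$ whenever level $i$ is occupied. So at most $\log2t$ occupied levels have height at most $t$, and their heights sum to at most $2t$. It is therefore enough to fix a level $i$, of height $u$, and to bound the number of minimal $C$ of dimension $s$ at this level by $s^c(u+n^{\Omega(s)/2})$.

Put $S=A^{G_i}$, $\bar G=G/G_i$, and $M=G_{i-1}/G_i$, and let $Q$ be the centralizer of $M$ in $\bar G$. Since the center of $C$ is invariant, there are two possibilities:
\begin{itemize}
\item $C=F^\Delta$ for a primitive $\bar G$-set $\Delta$;
\item $C=\End(U)$, where $U$ is irreducible under $M$ by Clifford's theorem and the equation $C^M=F$.
\end{itemize}
Let $N$ be the kernel of $\bar G$ on $C$. Then $N\cap M=1$, so $N\le Q$ and $Q/N$ is the centralizer of $M$ in $\bar G/N$. By (D) and Lemma \ref{T:cent}, either $N=Q$, or $Q/N$ is a chief factor of $\bar G$ and $|Q/N|=|M|=s$.

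\emph{There are at most $su+1$ possible kernels.} Suppose that kernels other than $Q$ occur, and let $P$ be their intersection. Choose $C_1,\dots,C_j$ with kernels $N_1,\dots,N_j$ so that the groups $P_l=N_1\cap\dots\cap N_l$ satisfy $Q=P_0>P_1>\dots>P_j=P$. The normal subgroup $P_{l-1}$ acts nontrivially on $C_l$, so it fixes only the scalars there. Lemma \ref{T:fix}(1), applied to $C_l\subseteq S^{P_l}$, gives $\dim S^{P_l}\ge s\dim S^{P_{l-1}}$. Together with Lemma \ref{T:fix}(2), this yields
\[
s^j\le\dim S\le|M|u=su.
\]
Now $Q/P$ is a direct product of $j$ minimal normal subgroups of $\bar G/P$, each of order $s$. It has at most $s^j$ maximal $\bar G$-invariant subgroups. Indeed, there are $j$ of them if the factors are nonabelian. Otherwise they correspond to the minimal submodules of the dual module, and these meet pairwise trivially. This proves the claim.

By Lemma \ref{T:ded}, at most $s$ invariant subalgebras are isomorphic to $C$ as $G$-algebras. It remains to count isomorphism classes with a given kernel $N$. Put $H=\bar G/N$.

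\emph{Case 1: $C=F^\Delta$.} There are at most $s^c$ classes by (A).

\emph{Case 2: $C=\End(U)$ and $M$ is abelian.} We count embeddings $H\to PGL(U)$ up to conjugacy. The commutator pairing is an $H$-homomorphism $M\to\Hom(M,F^*)$. It is determined by its value on one nonidentity element, so there are at most $s$ choices for it. It determines the class in $H^2(M,F^*)$. The corresponding twisted group algebra is simple, so the embedding of $M$ is determined up to conjugacy. As $M$ is its own centralizer in $PGL(U)$, two embeddings of $H$ which agree on $M$ differ by an element of $Z^1(H/M,M)$. By (A), there are at most $s^c$ classes.

\emph{Case 3: $C=\End(U)$ and $M=T^k$ is nonabelian.} The centralizer of $M$ in $PGL(U)$ is trivial. So $N=Q$, and the class of $C$ is determined by the $\tilde T^k$-module $U=U_1\ot\dots\ot U_k$. Since $\bar G$ permutes the factors of $M$ transitively, it is determined by $U_1$. Note that $a=\dim U_1$ satisfies $a^{2k}=s$. We must show that at most $s^cn^{\Omega(s)/2}$ modules $U_1$ occur. By (B), we may assume that we are in the situation of (C).

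Fix a nontrivial restricted irreducible module $X$, of degree $x$. We claim that, as $C$ varies, $X^{(j)}$ appears as a tensor factor of $U_1$ for at most $6nx^2$ values of $j\in\{0,\dots,f-1\}$. This is clear if $f\le6n$. Otherwise, Zsigmondy's theorem gives a prime $\ell$ modulo which $p$ has order $f$. Then $\ell>n$, and $\ell$ divides $|\tilde T|$ and hence $|T|$. Choose an element $y$ of order $\ell$ in the first factor of $M$. Since $S$ has at most $n$ simple components, $y$ preserves each of them. Fix one component $\End(W)$, a matrix $\hat y\in GL(W)$ inducing $y$ on it, and an eigenvalue $\xi$ of $\hat y$.

If $X^{(j)}$ appears, then $\End(X^{(j)})$ embeds unitally and $y$-equivariantly in $\End(W)$. Thus $\hat y=y'\ot y''$, where $y'$ represents $y$ on $X^{(j)}$. The matrix $y'$ is not scalar, but its $\ell$th power is. Hence $\hat y$ has an eigenvalue $\xi'=\xi\eta^{p^j}$, where $\eta$ is a primitive $\ell$th root of unity which is a ratio of two eigenvalues of $y$ on $X$. The pair $(\xi',\eta)$ determines $j$, and there are at most $nx^2$ such pairs. The claim follows.

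By (B) and (C), the number of possible $U_1$ is now at most
\[
\sum_{\substack{x_1\cdots x_l=a\\ x_j\ge2}}\ \prod_{j=1}^l6nx_j^{c+2}\le a^{c+7}n^{\Omega(a)}.
\]
Since $\Omega(a)\le\Omega(s)/2$, this completes the proof.
\end{proof}

The second ingredient is a bound on the number of ways to extend an irreducible action to a larger group.

\begin{prop}\label{T:ext}
Let $L$ be a maximal subgroup of index $s$ in a finite group $K$, and let $\dim Y=b$. An irreducible homomorphism $L\to PGL(Y)$ has at most $s^cb^2$ extensions to $K$. If $s=2$, it has at most $b^2$.
\end{prop}

For the proof, consider pairs $(E,\sigma)$, where $E$ is a central extension of $K$ by $F^*$ and $\sigma:L\to E$ is a homomorphic section over $L$. Their isomorphism classes form an abelian group $H^2(K,L)$ under Baer sum. A pair is trivial exactly when $\sigma(L)$ lies in a complement to $F^*$ in $E$.

\begin{lem}\label{T:H2}
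If $L$ is a core-free maximal subgroup of index $s$ in $K$, then $|H^2(K,L)|\le s^c$.
\end{lem}

\begin{proof}
Let $M$ be a minimal normal subgroup of $K$, so that $K=ML$.

Suppose that $M$ is abelian. Then $K=M\rtimes L$, and $M^*=\Hom(M,F^*)$ is either zero or a faithful irreducible $L$-module of order $s$. The commutator pairing maps $H^2(K,L)$ homomorphically to $\Hom_L(M,M^*)$, which has order at most $s$. For a pair in the kernel, the preimage of $M$ in $E$ is abelian, and it splits because $F^*$ is divisible. The splittings form a torsor under $M^*$ on which $\sigma(L)$ acts. Its class in $H^1(L,M^*)$ depends additively on the pair. If that class vanishes, some splitting $\tau$ is invariant, and $\tau(M)\sigma(L)$ is a complement to $F^*$. The bound follows from (A).

Suppose that $M=T^k$ is nonabelian. Let $\tilde M=\tilde T^k$, and let $D$ be the preimage of $M\cap L$ in $\tilde M$, a subgroup of index $s$. For each pair there is a unique homomorphism $\iota:\tilde M\to E$ over $M$. Comparing $\iota$ with $\sigma$ on $D$ defines a homomorphism $H^2(K,L)\to\Hom(D,F^*)$. For a pair in its kernel, $\iota(\tilde M)$ maps isomorphically to $M$ and contains $\sigma(M\cap L)$. It is normal in $E$, being the commutator subgroup of the preimage of $M$. Thus $\iota(\tilde M)\sigma(L)$ is a complement to $F^*$, and our homomorphism is injective.

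So $|H^2(K,L)|$ is at most the number of complex linear characters of $D$. Each of these occurs in the restriction of an irreducible complex character of $\tilde M$ of degree at most $s$, and each such restriction contains at most $s$ of them. By (B) and (D), the number of these characters of $\tilde M$ is at most
\[
s^{c+2}\Bigl(\sum_{\chi\in\operatorname{Irr}(\tilde T)}\chi(1)^{-c-2}\Bigr)^k\le s^{c+2}2^k\le s^{c+3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:ext}]
Fix an extension $\phi_0$ and an element $g\in K\setminus L$. If $s=2$, an extension $\phi$ is determined by $\phi_0(g)^{-1}\phi(g)$. This element centralizes the image of $L$, so Lemma \ref{T:cent} applies.

In general, let $E_\phi$ be the pullback of $GL(Y)\to PGL(Y)$ along $\phi$. All these central extensions have the same restriction $\tilde L$ over $L$. Hence the Baer difference of $E_\phi$ and $E_{\phi_0}$ has a canonical section over $L$, and it defines a class $\alpha(\phi)\in H^2(K,L)$.

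If $\alpha(\psi)=\alpha(\phi)$, there is an isomorphism of extensions $E_\phi\to E_\psi$ which is the identity on $\tilde L$. Thus $\psi$ gives an $E_\phi$-module structure on $Y$ extending the given $\tilde L$-module structure. By Schur's lemma, distinct $\psi$ give nonisomorphic modules. Each is a simple quotient of the module induced from $\tilde L$, which has dimension $sb$. So the fibers of $\alpha$ have at most $s$ elements.

Let $N$ be the core of $L$. For a pair $(E,\sigma)$, choose $\tilde g\in E$ over $g$ and define $\lambda\in\Hom(N,F^*)$ by
\[
\tilde g\sigma(x)\tilde g^{-1}=\lambda(x)\sigma(gxg^{-1}).
\]
This gives a homomorphism $H^2(K,L)\to\Hom(N,F^*)$. If $\lambda=1$, then $\sigma(N)$ is normal in $E$, so the pair is pulled back from $H^2(K/N,L/N)$. By Lemma \ref{T:H2}, the kernel has order at most $s^c$.

Finally, let $\lambda$ be the character attached to $\alpha(\phi)$, and let $Z$ be a matrix representing $\phi_0(g)^{-1}\phi(g)$. Then $X^{-1}ZX=\lambda(x)Z$ whenever $X$ represents the image of $x\in N$. So $\lambda^{-1}$ is one of the at most $b^2$ linear characters of $N$ which have an eigenvector in $\End(Y)$. Multiplying the three bounds gives the result.
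\end{proof}

\section{Invariant Subalgebras for Finite Groups}

We now show how to reach any invariant subalgebra from $F$ by a sequence of steps that we can count.

For every invariant subalgebra $D$, fix once and for all $e$, $K$, $U$, and $Y$ as in Theorem \ref{T:sage}, together with a chief series of $K$. Put $R=\End(Y)$. If $C$ is a $K$-invariant subalgebra of $R$, then
\[
D[C]=\bigoplus_{g\in G/K}g\cdot(\End(U)\ot C)
\]
is an invariant subalgebra of $A$. It contains $D$ and has dimension $\dim D\dim C$.

Let $B\supseteq D$ be an invariant subalgebra of dimension $d$, and put $t=n^2/d$. Then $eBe=\End(U)\ot R_B$ for a $K$-invariant subalgebra $R_B$ of $R$, and $D[C]\subseteq B$ whenever $C\subseteq R_B$. We claim that
\begin{equation}\label{E:corner}
[R:R_B]\le t.
\end{equation}
To see this, put $l=[G:K]$, write $B\cong M_a(F)^z$, and let $r_1,\dots,r_z$ be the ranks of $e$ in the factors. The $l$ conjugates of $e$ are orthogonal and sum to $1$, so $a\sum r_j=\dim Be=d/l$. Hence
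\[
\dim eBe=\sum r_j^2\ge\frac1z\Bigl(\sum r_j\Bigr)^2=\frac d{l^2},
\]
while $\dim eAe=n^2/l^2$.

Let $O^2(K)$ denote the smallest normal subgroup of $K$ whose quotient is a $2$-group. We pass from $D$ to $D[C]$ by steps of two kinds.
\begin{itemize}
\item In an \emph{even step}, $C$ is the algebra of $O^2(K)$-fixed elements of $R_B$. It may equal $F$.
\item In a \emph{minimal step}, $C$ is a minimal $K$-invariant subalgebra of $R_B$ of height at most $t$ in $R$. If $R_B\neq F$, one exists by \eqref{E:corner} and Proposition \ref{T:min}.
\end{itemize}
Start with $D=F$ and take an even step. As long as $R_B\ne F$, take a minimal step followed by an even step. The process stops because minimal steps increase the dimension.

\begin{lem}\label{T:three}
Every minimal step in this process has $\dim C\ge3$.
\end{lem}

\begin{proof}
Consider the preceding even step, from $D$ to $D[C_0]$, and put $M=O^2(K)$. Up to conjugacy, the chosen idempotent of $D[C_0]$ is $1\ot f$ for a central primitive idempotent $f$ of $C_0=R_B^M$. Its stabilizer contains $M$, and the new $R_B$ is the centralizer of $fC_0$ in $fR_Bf$. The $M$-fixed elements of this centralizer lie in the center $Ff$ of $fC_0$. But $M$ has no subgroup of index $2$, so it would fix a two-dimensional invariant subalgebra pointwise.
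\end{proof}

The final $D$ need not equal $B$, but what is left is an extension problem.

\begin{lem}\label{T:last}
Suppose that $R_B=F$. Then $B$ is determined by $D$, a subgroup $J\ge K$, and a homomorphism $\phi:J\to PGL(Y)$ extending the action of $K$. These satisfy $[J:K]=[B:D]$ and $[G:J](\dim Y)^2=t$.
\end{lem}

\begin{proof}
Since $eBe=eD$ is simple, $e$ lies under a single central primitive idempotent $f$ of $B$. Its stabilizer $J$ contains $K$, and $f=\sum_{g\in J/K}g\cdot e$. Multiplication by $e$ is a $K$-equivariant isomorphism from $fB'$ onto the centralizer of $eBe$ in $eAe$, which is $R$. Transporting the action of $J$ along it defines $\phi$. The element of $fB'$ corresponding to $x\in R$ is $\sum_{g\in J/K}g\cdot(\phi(g)^{-1}x)$. So the data determine $fB'$, hence $B'$, and hence $B$. The two equations follow from $\dim B'=[G:J]\dim R$ and $\dim D'=[G:K]\dim R$.
\end{proof}

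For every pair $K\le J$, fix a chain of subgroups from $K$ to $J$ of greatest length. For every $B$, fix one run of the process above.

\begin{defn}
The \emph{type} of $B$ is the sequence
\[
(d_0,s_1,d_1,\dots,s_h,d_h;\,m_1,\dots,m_v).
\]
The $d_i$ and the $s_i$ are the dimensions of the algebras $C$ in the even and minimal steps respectively. The $m_i$ are the successive indices in the chain from $K$ to $J$ for the final $D$.
\end{defn}

The $d_i$ are powers of $2$, the $s_i$ are at least $3$, and the product of all the entries is $d$. With $c$ large enough for Propositions \ref{T:min} and \ref{T:ext}, put
\[
\kappa(2)=t,\qquad \kappa(s)=s^c\bigl(t+n^{\Omega(s)/2}\log2t\bigr)\quad(s\ge3).
\]

\begin{prop}\label{T:type}
The number of invariant subalgebras of a given type is at most
\[
\gamma^{h+2}\prod_{i=0}^ht^{\log d_i}\prod_{i=1}^h\kappa(s_i)\prod_{i=1}^v\kappa(m_i).
\]
\end{prop}

\begin{proof}
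In an even step, $[R^{O^2(K)}:C]\le t$ by \eqref{E:corner} and Lemma \ref{T:fix}(1). Given the current $D$, Proposition \ref{T:two} therefore leaves at most $\gamma t^{\log d_i}$ choices for $C$. In a minimal step, Proposition \ref{T:min} leaves at most $\kappa(s_i)$ choices.

Given the final $D$, the numbers $b=\dim Y$ and $z=[G:J]=t/b^2$ are known. By Lemma \ref{T:over}, there are at most $\gamma z^v$ choices for $J$. Applying Proposition \ref{T:ext} along the chain from $K$ to $J$, we find at most $b^{2v}\prod_{m_i\ge3}m_i^c$ choices for $\phi$. The product of these two bounds is at most $\gamma\prod\kappa(m_i)$.
\end{proof}

Let $\nu_d$ be the number of invariant subalgebras of dimension $d$. Taking centralizers shows that $\nu_d=\nu_t$ when $dt=n^2$.

\begin{thm}\label{T:omega}
If $dt=n^2$, then $\nu_d\le d^c\max(t,n^{2/3})^{\Omega(d)}$. Moreover, $\nu(A)\le n^{\Omega(n)+c}$.
\end{thm}

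\begin{proof}
We may assume $d\ge2$. A type is determined by an ordered factorization of $d$, with each factor labeled as a $d_i$, an $s_i$, or an $m_i$. So there are at most $d^23^{\log d}\le d^4$ types. After increasing $c$, we have $\gamma^{h+2}\le d^c$ and $\kappa(s)\le s^c\max(t,n^{2/3})^{\Omega(s)}$. The first bound follows from Proposition \ref{T:type}.

For the second, there are at most $2n$ divisors $d$ of $n^2$, and by symmetry we may assume $t\le d$. Note that $\Omega(d)+\Omega(t)=2\Omega(n)$. If $t\ge n^{2/3}$, the inequality
\[
(\Omega(d)\log t)(\Omega(t)\log d)\le(\Omega(n)\log n)^2
\]
shows that $t^{\Omega(d)}$ or $d^{\Omega(t)}$ is at most $n^{\Omega(n)}$. If $t<n^{2/3}$, we use the bound for $\nu_d$ when $\Omega(d)\le\frac32\Omega(n)$, and the bound for $\nu_t$ when $\Omega(t)\le\frac12\Omega(n)$. In every case $\nu_d\le n^{\Omega(n)+c}$.
\end{proof}

To remove the factor $n^c$, we show that only $2$-groups come near the maximum. Below, $o(1)$ tends to zero as $n\to\infty$, uniformly in $F$, $G$, and $V$.

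\begin{thm}\label{T:gap}
If the image of $G$ in $\Aut(A)$ is not a $2$-group, then
\[
\nu(A)\le n^{\log n-1/2+o(1)}.
\]
\end{thm}

\begin{proof}
We may assume $G\le PGL(V)$. Call a family of subalgebras \emph{small} if it has at most $n^{\log n-1/2+o(1)}$ members. We use the identity
\[
t^{\log d}=n^{\log n}2^{-x^2},\qquad x=\log(d/n).
\]
The first two steps do not use the hypothesis on $G$.

\emph{Step 1.} If $d\le n$, Theorem \ref{T:omega} gives $\nu_d\le n^{\log n+c}2^{-x^2}$. By symmetry this holds for all $d$. So the subalgebras with $x^2\ge(c+3)\log n$ form a small family. From now on we consider only the remaining dimensions. For these, $d$ and $t$ are both $n^{1+o(1)}$. There are $n^{o(1)}$ of them, since they divide $n^2$.

\emph{Step 2.} Call $B$ \emph{dyadic} if its type has the form $(d_0;2,\dots,2)$, where $v=0$ is allowed. For large $n$ and all $s\ge3$, we have $\kappa(s)\le2s^ct^{\log s/\log3}$. With $\beta=(1-1/\log3)\log t$, this gives
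\[
\varepsilon:=\gamma\sum_{s\ge3}\kappa(s)t^{-\log s}\le2\gamma\sum_{s\ge3}s^{c-\beta}=O(3^{-\beta})=O(t^{1-\log3}).
\]
In a type which is not dyadic, list in order all the $s_i$ and those $m_i$ which exceed $2$. This list has some length $w\ge1$. At most $(w+1)(1+\log d)^{w+2}$ types give the same list, since it remains only to choose $h$, the numbers $\log d_i$, and the lengths of the runs of $2$'s among the $m_i$. By Proposition \ref{T:type}, the number of nondyadic $B$ of dimension $d$ is at most
\[
\gamma^2t^{\log d}\sum_{w\ge1}(w+1)(1+\log d)^{w+2}\varepsilon^w\le n^{\log n+1-\log3+o(1)}.
\]
As $\log3>3/2$, these form a small family.

There are at most $1+\log d$ dyadic types, each with at most $\gamma^2t^{\log d}$ members. We have therefore proved, for every finite group, that
\begin{equation}\label{E:weak}
\nu(A)\le n^{\log n+o(1)}.
\end{equation}

\emph{Step 3.} It remains to count those $B$ for which both $B$ and $B'$ are dyadic. In this case $d$, $t$, and $n$ are powers of $2$. Put $M=O^2(G)$, which is nontrivial by hypothesis. The process for $B$ stops at $D=B^M$, and Lemma \ref{T:last} gives $d/d_0=[J:K]\le[G:K]\le d_0$. Thus $d_0\ge\sqrt d$.

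The number $[A^M:B^M]$ is a power of $2$, and it is at most $t$. If it is at most $t/2$, the first step has at most $\gamma(t/2)^{\log d_0}$ choices. The bound of Proposition \ref{T:type} then improves to $\gamma^2t^{\log d}/d_0$, so these $B$ form a small family. The same argument applies to $B'$. By Lemma \ref{T:fix}(1), we are left with those $B$ for which
\begin{equation}\label{E:tight}
A=BA^M=B'A^M.
\end{equation}

\emph{Step 4.} We show that all the remaining $B$ share a nontrivial central idempotent. Take one of them. Since $eBe=eD$ for $D=B^M$, the algebra $B^M$ contains a complete set of orthogonal primitive idempotents of $B$. The same holds for $B'$. The nonzero products of these idempotents have rank one, sum to $1$, and are fixed by $M$. So $M$ is represented by diagonal matrices. It is thus abelian, and it has odd order because $O^2(M)=M$.

Write $A=\bigoplus_\lambda A_\lambda$ for the decomposition into $M$-eigenspaces. Independently of $B$, fix a character $\lambda\ne1$ with $A_\lambda\ne0$. Label the vectors of a diagonalizing basis by characters $\chi_i$ of $M$, so that the matrix unit $E_{ij}$ lies in $A_{\chi_i/\chi_j}$, and let $\Xi$ be the set of labels. The weight spaces of $V$ are the images of the central primitive idempotents of $A^M$, so $|\Xi|$ divides $n$. Since $\lambda$ has odd order, it follows that $\lambda\Xi\ne\Xi$. Now $A_\lambda V$ is the sum of the weight spaces with labels in $\Xi\cap\lambda\Xi$. Hence $A_\lambda V=fV$ for a central idempotent $f\ne0,1$ of $A^M$ which does not depend on $B$.

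By \eqref{E:tight}, we have $A_\lambda=B_\lambda A^M=B'_\lambda A^M$, and so $fV=B_\lambda V=B'_\lambda V$. This subspace is stable under both $B'$ and $B$. It is therefore the image of a central idempotent of $B$. That idempotent lies in $B^M$, so it commutes with $f$, and hence it equals $f$.

Thus the conjugates of $f$ generate an invariant subalgebra $Z\ne F$ which is central in every remaining $B$. Let $e_Z$ be a primitive idempotent of $Z$. Then $B$ is determined by $e_ZB\subseteq\End(e_ZV)$, which is invariant under the stabilizer of $e_Z$. This stabilizer acts irreducibly on $e_ZV$, and $\dim e_ZV\le n/2$. By \eqref{E:weak}, or by Theorem \ref{T:omega} if $\dim e_ZV\le\sqrt n$, the number of remaining $B$ is at most
\[
(n/2)^{\log(n/2)+o(1)}=n^{\log n-2+o(1)}.\qedhere
\]
\end{proof}

\section{Invariant Subalgebras for Arbitrary Groups and Fields}

Our bounds depend only on $n$, so specialization removes the hypotheses on $G$ and $F$.

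\begin{thm}\label{T:main}
There are absolute constants $c$ and $n_0$ with the following property. Let $G$ be any group, $F$ any field, and $A$ an absolutely $G$-simple central simple $F$-algebra of degree $n$.
\begin{enumerate}
\item $\nu(A)\le n^{\Omega(n)+c}$.
\item If $n=2^k\ge n_0$, then $\nu(A)$ is at most the number $\mathcal G_{2k}$ of subspaces of $\mathbf F_2^{2k}$. Equality holds if and only if the image of $G$ in $\Aut(A)$ is an elementary abelian $2$-group.
\item If $n\ge n_0$ is not a power of $2$, then $\nu(A)\le n^{\log n-1/3}$.
\end{enumerate}
In particular, $\nu(A)<c_0n^{\log n}$ for all $n\ge n_0$, and no smaller constant works for all large $n$.
\end{thm}

\begin{proof}
Distinct subalgebras remain distinct after extension of scalars. For the upper bounds we may therefore assume that $F$ is algebraically closed and $A=M_n(F)$. Let $B_1,\dots,B_m$ be distinct invariant subalgebras, and choose a basis of each. By Burnside's theorem, we can choose finitely many matrices $g_j$ which represent elements of $G$ and span $A$. If the image of $G$ is not an elementary abelian $2$-group, we arrange that $g_1^2$ is not scalar.

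Let $\mathcal O\subset F$ be a finitely generated subring containing
\begin{itemize}
\item the entries of the $g_j^{\pm1}$ and of the basis elements;
\item the coefficients which express, in the basis of $B_i$, the identity, the products of basis elements, and their conjugates by the $g_j^{\pm1}$;
\item the inverses of finitely many nonzero minors, which witness that the $g_j$ span $A$, that each basis is independent, that the $B_i$ are distinct, and, where applicable, that $g_1^2$ is not scalar.
\end{itemize}
The quotient of $\mathcal O$ by a maximal ideal is a finite field. Over its algebraic closure, the reductions of the $g_j$ generate a finite irreducible group of degree $n$ with at least $m$ invariant subalgebras. Its projective image is not an elementary abelian $2$-group unless that of $G$ is.

Theorem \ref{T:omega} now gives (1). Corollary \ref{T:pauli}, Theorem \ref{T:gap}, and \eqref{E:galois} give the bounds in (2) and (3), as well as the necessity of the condition for equality.

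Conversely, suppose that the image of $G$ is an elementary abelian $2$-group. By Lemma \ref{T:cent}, it has order $n^2$, and over the algebraic closure there are exactly $\mathcal G_{2k}$ invariant subalgebras. Each is a sum of eigenspaces for characters with values $\pm1$, so each is defined over the original field. The last assertion follows from \eqref{E:galois} and the example of the Pauli group.
\end{proof}

\begin{rems}
\begin{enumerate}
\item If $n=p^k$, the group $(\mathbf Z/p)^{2k}$ has a faithful irreducible complex projective representation of degree $n$. Lemma \ref{T:cent} then gives $\nu(A)\ge p^{k^2}=n^{\Omega(n)}$. So (1) is sharp up to the value of $c$ for all prime powers.

\item Absolute irreducibility cannot be weakened to irreducibility over $F$. Sage \cite{S} shows that $\End_F(V)$ has infinitely many invariant subalgebras whenever the division algebra $\End_G(V)$ is noncommutative.

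\item Allowing subalgebras which do not contain $1$ adds only $\{0\}$ to the count, because such an invariant subalgebra $Q$ is a proper invariant ideal of $Q+F$. For primitive $V$, this was shown in \cite{S}.
\end{enumerate}
\end{rems}

By Corollary \ref{T:pauli}, the restriction $n\ge n_0$ is unnecessary for finite $2$-groups. It would be interesting to know whether the bound $c_0n^{\log n}$ and statement (2) hold for all groups in every degree.

\end{document}
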